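\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assum}[lem]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{Rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\ve}{\mathbb{V}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title[Removing the penalisation in dimension three]{Nematic liquid crystals driven by multiplicative noise: removing the penalisation in dimension three}
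\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brze\'zniak, Hausenblas and Razafimandimby constructed global weak martingale solutions of the Ginzburg--Landau penalisation of the stochastic nematic liquid crystal equations. We extend their theorem, in a bounded three-dimensional domain, to the limiting case of a director of unit length. For arbitrary finite-energy data, the penalised solutions converge along a subsequence to a global martingale solution of the simplified Ericksen--Leslie system, with the elastic force written as $-(\nabla\bn)^\top(\Delta\bn+|\nabla\bn|^2\bn)$. The limit equations contain no defect measure, and no smallness, symmetry or hemisphere condition is imposed. The result appears to be new even without noise. The solutions satisfy the energy inequality and weak--strong uniqueness. The main tool is an adapted solenoidal test field of small energy, which approximates a given field on the moving set where the elastic energy concentrates.
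\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal flows like a fluid, while its rod-like molecules keep a common local orientation. In the theory of Ericksen and Leslie its state is given by a velocity $\bv$ and a unit vector field $\bn$, the director. We consider the simplified model, under random forcing, in a bounded smooth domain $\MO\subset\R^3$:
\begin{align}
d\bv+[\bv\cdot\nabla\bv-\Delta\bv+\nabla p]\,dt&=-(\nabla\bn)^\top\tau\,dt+S(\bv)\,dW_1,\qquad \operatorname{div}\bv=0,\label{eq-v}\\
d\bn+\bv\cdot\nabla\bn\,dt&=\tau\,dt+(\bn\times h)\circ dW_2,\label{eq-n}\\
\bv=0,\quad \partial_\nu\bn=0\ \text{ on }\partial\MO,&\qquad (\bv,\bn)(0)=(\bv_0,\bn_0).\label{eq-bc}
\end{align}
Here $W_1$ is a cylindrical Wiener process, $W_2$ is an independent real Brownian motion, and $(\nabla\bn)^\top\tau$ has the components $\partial_i\bn\cdot\tau$. The tension field $\tau$ is
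\begin{equation}\label{tau0}
\tau=\Delta\bn+|\nabla\bn|^2\bn,\qquad |\bn|=1 .
\end{equation}
In the penalised model of Lin and Liu \cite{LL} the constraint is dropped, and
\begin{equation}\label{taue}
\tau=\Delta\bn+\eps^{-2}(1-|\bn|^2)\bn,\qquad \eps>0 .
\end{equation}
We refer to \eqref{tau0} as the case $\eps=0$. In both cases, if $\bn\in H^2$, the force in \eqref{eq-v} differs by a gradient from $-\operatorname{div}(\nabla\bn\odot\nabla\bn)$, where $[\nabla\bn\odot\nabla\bn]_{il}=\partial_i\bn\cdot\partial_l\bn$. That is,
\begin{equation}\label{stress}
\int_\MO\nabla\bn\odot\nabla\bn:\nabla\varphi\,dx=-\int_\MO\tau\cdot(\varphi\cdot\nabla\bn)\,dx
\end{equation}
for all solenoidal test fields $\varphi$.

Brze\'zniak, Hausenblas and Razafimandimby \cite[Theorem 3.2]{BHR} proved that the penalised problem has a global weak martingale solution for each fixed $\eps>0$. Strong solutions of it are studied in \cite{BHR,BHR2,WF}. The energy bounds which survive as $\eps\to0$ control $\nabla\bn$ and $\tau$ only in $L^2$, so both sides of \eqref{stress} contain products of weakly convergent sequences.

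In dimension two the energy concentrates at points, and the limit was identified by Kortum \cite{K}, by Du, Huang and Wang \cite{DHW}, and with noise by Du and Wang \cite{DW}. In dimension three the energy may concentrate on curves. Without noise, Lin and Wang \cite{LW} excluded this for directors with values in a hemisphere, and Kortum and Wang \cite{KW} treated axisymmetric flows. The hemisphere condition is also assumed in the recent paper \cite{BN}. For general data there are measure-valued and energy-variational solutions \cite{La,LaR}, for which the momentum balance contains a defect or is relaxed to an inequality. With noise, Feng, Grotowski, Hong, van der Heide and Wu \cite{FG} have proved convergence of the penalisation for data in $H^1\times H^2$ and general Frank constants, up to the maximal time of the strong solution.

The results of this paper are the following.
\begin{enumerate}[(i)]
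\item The three-dimensional existence theorem of \cite{BHR} holds at $\eps=0$, under the same assumptions on the noise, for every solenoidal $\bv_0\in L^2$ and every $\bn_0\in H^1(\MO;\mathbb S^2)$. Moreover, every sequence of penalised solutions which obey the energy inequality has, as $\eps\to0$, a subsequence converging to such a solution on the whole time interval (Theorem \ref{main}).

The idea is that a line force would create a velocity with a logarithmic singularity, and hence infinite dissipation. To use this we show that a concentration of width $r$ stays in place for a time $r^{31/20}$, which is much longer than the viscous time $r^2$. We can then correct any test field so that it nearly vanishes at the concentrations, and the momentum equation shows that the correction contributes little.

\item These solutions coincide with a sufficiently regular solution as long as the latter exists (Theorem \ref{uniq}).

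\item The correction comes from a deterministic lemma on solenoidal fields and time-dependent densities with linear growth (Lemma \ref{corr}). It iterates truncated Stokeslets and requires no information about the pressure.
\end{enumerate}

As far as we know, (i) is the first global existence result in dimension three, for arbitrary finite-energy data, in which the momentum equation of the constrained system holds as an identity without a defect term. This includes the case $S=0$, $h=0$.

One limitation should be stated. Our solutions satisfy \eqref{eq-v} as written, with the force $(\nabla\bn)^\top\tau\in L^2(0,T;L^1)$. For a map which is only in $H^1$, the identity \eqref{stress} is an additional stationarity condition, and we do not prove it for the limit. Stationarity can be lost in a weak limit even for harmonic maps \cite{DLL}. Thus existence for general data with the force in divergence form, as the problem is posed in \cite{LW}, is not settled here.

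Several ingredients are known. The monotonicity formula at a fixed time is from \cite{LW}. Removing concentrations by test functions of small capacity goes back to Frehse \cite{Fr} and to DiPerna and Majda \cite{DM}. The Hardy space structure of $\bn\times\nabla\bn$ was used by Lin and Rivi\`ere \cite{LR} to exclude energy in neck regions; we combine it with a truncation argument of Ledoux \cite{Le}. The limit of the director equation is found by Chen's method \cite{Ch}.

Section \ref{sec2} contains notation and estimates at a fixed time. In Section \ref{sec3} we state and prove the two theorems. Section \ref{sec4}, which is independent of the rest, constructs the test fields. The proof of one estimate is left to the Appendix.

\section{Functional spaces and preparatory lemmata}\label{sec2}

We write $\|\cdot\|$ and $\lb\cdot,\cdot\rb$ for the norm and scalar product of $L^2$, and $\|\cdot\|_p$ for the norm of $L^p$. Let $\mathcal V$ be the set of solenoidal fields in $C_c^\infty(\MO;\R^3)$, and let $\h$ and $\ve$ be its closures in $L^2$ and $H_0^1$. The Stokes operator $\rA$ has the domain $D(\rA)=H^2\cap\ve$. We fix an arbitrary $T>0$ and put $\MO_T=(0,T)\times\MO$.

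The process $W_1$ is cylindrical on a separable Hilbert space $\mathrm K_1$, and it has continuous paths in a larger Hilbert space $\mathrm K_2$. The symbol $\mathcal T_2$ stands for Hilbert--Schmidt operators. For $h\in W^{1,3}\cap L^\infty$ let $G\bn=\bn\times h$. Expanding the vector products gives
\begin{equation}\label{Q}
\begin{split}
Q_1(\bn)&:=\lb\nabla\bn,\nabla G\bn\rb=\sum_i\lb\partial_i\bn,\bn\times\partial_ih\rb,\\
Q_2(\bn)&:=\tfrac12\|\nabla G\bn\|^2+\tfrac12\lb\nabla\bn,\nabla G^2\bn\rb
=\tfrac12\sum_i\Big(\|\bn\times\partial_ih\|^2+\lb\partial_i\bn,\bn\times(h\times\partial_ih)\rb\Big).
\end{split}
\end{equation}
Both forms are bounded by $C\|\bn\|_{H^1}^2$, and neither contains a term quadratic in $\nabla\bn$. The energy densities are
\[
e_\eps(\bn)=\tfrac12|\nabla\bn|^2+\frac{(1-|\bn|^2)^2}{4\eps^2}\quad(\eps>0),\qquad e_0(\bn)=\tfrac12|\nabla\bn|^2 .
\]

In the rest of this section $\eps\in(0,1]$, and $\bn\in H^2(\MO;\R^3)$ satisfies $\partial_\nu\bn=0$ and $|\bn|\le1$. We define $\tau$ by \eqref{taue}, and write $e=e_\eps(\bn)$ and $u=1-|\bn|^2$.

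\begin{lem}\label{modulus}
For every $\alpha>0$,
\[
\|\Delta\bn\|_1\le6\|e\|_1+2\|\tau\|_1,\qquad
\int_{\{u\le\alpha\}}|\nabla u|^2dx\le2\alpha\,(2\|e\|_1+\|\tau\|_1).
\]
\end{lem}
\begin{proof}
We have $\partial_\nu u=0$ and
\[
-\tfrac12\Delta u+\eps^{-2}|\bn|^2u=|\nabla\bn|^2+\bn\cdot\tau .
\]
Testing with $\min(u,\alpha)$ gives the second estimate. Testing with $1$, and using $u=|\bn|^2u+u^2$, gives $\eps^{-2}\|u\|_1\le6\|e\|_1+\|\tau\|_1$. This implies the first one.
\end{proof}

Now fix $\Lambda\ge1$ and $\delta\in(0,1]$, and suppose that
\begin{equation}\label{good}
\|e\|_1+\|\tau\|^2\le\Lambda .
\end{equation}
Constants in this section and in the Appendix depend only on $\Lambda$, $\delta$ and $\MO$. Let $\MO^\delta=\{x\in\MO:\operatorname{dist}(x,\partial\MO)>\delta\}$. Let $\rho$ be the square of an even function in $C_c^\infty(B_1)$, with $\int\rho=1$, and let $\rho_r=r^{-3}\rho(\cdot/r)$. Put
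\[
\theta(x,r)=\frac1r\int_{B_r(x)}e\,dy,\qquad \bn^r=\rho_r*\bn,\qquad q(x,r)=1-|\bn^r(x)|^2 .
\]
We use $q$ to detect concentration. It depends only on an average of $\bn$, which will make it stable in time, and
\begin{equation}\label{var}
q(x,r)=\rho_r*u(x)+\int\rho_r(x-y)\,|\bn(y)-\bn^r(x)|^2dy .
\end{equation}

\begin{lem}\label{mono}
Assume \eqref{good} and let $x\in\MO^{2\delta}$.
\begin{enumerate}[(a)]
\item The function $r\mapsto\theta(x,r)^{1/2}+(2\Lambda r)^{1/2}$ is nondecreasing on $(0,2\delta]$. In particular $\theta(x,r)\le C$ there.
\item There is $c_0>0$ with the following property. If $\eta\in(0,1)$, $\eta^2\eps\le r\le\delta$ and $q(x,r)\ge\eta/2$, then $\theta(x,r)\ge c_0\eta^6$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is a form of \cite[Lemma 3.1]{LW}. We have
\[
\sum_l\partial_l(e\,\delta_{il}-\partial_i\bn\cdot\partial_l\bn)=-\tau\cdot\partial_i\bn,
\]
which also proves \eqref{stress}. Multiply by $y_i-x_i$, sum over $i$ and integrate over $B_r(x)$. Since $3e-|\nabla\bn|^2\ge e$, the function $I(r)=r\theta(x,r)$ satisfies $rI'-I\ge-r\|\tau\|(2I)^{1/2}$ for a.e.\ $r$. Hence $\partial_r\theta\ge-(2\Lambda\theta/r)^{1/2}$, and (a) follows.

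By \eqref{var} and the Cauchy--Schwarz and Poincar\'e inequalities,
\[
q\le C(\eps/r)\theta^{1/2}+C\theta\le C\eta^{-2}\theta^{1/2}.
\]
This gives (b).
\end{proof}

Conversely, little energy concentrates at the points where $q$ is small at all scales. For $\eta\in(0,1)$ and $r_*\in(0,\delta]$ define
\[
\mathcal G(\bn)=\{x\in\MO^{3\delta}:\ q(x,r)\le\eta\ \text{ for all }r\in[\eta^2\eps,r_*]\}.
\]

\begin{lem}\label{neck}
For every $\beta>0$ there is $\eta\in(0,1)$, depending only on $\beta,\Lambda,\delta,\MO$, with the following property. For every $r_*\in(0,\delta]$ there is $K>0$ such that, whenever $\eps\le r_*$ and \eqref{good} holds,
\[
\int_{\mathcal G(\bn)}(|\nabla\bn|-K)_+^2\,dx\le\beta .
\]
\end{lem}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Existence and weak--strong uniqueness of weak martingale solutions}\label{sec3}

One definition covers the penalised and the constrained problem. Put $\lambda_\eps(\bn)=\eps^{-2}(1-|\bn|^2)$ for $\eps>0$, and $\lambda_0(\bn)=|\nabla\bn|^2$.

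\begin{Def}\label{def}
Let $\eps\in[0,1]$. A weak martingale solution of \eqref{eq-v}--\eqref{eq-bc} with parameter $\eps$ consists of a filtered probability space satisfying the usual conditions, independent Wiener processes $W_1,W_2$ for that filtration, and progressively measurable processes $\bv,\bn,\tau$ such that the following hold almost surely.
\begin{enumerate}[(1)]
\item The path of $\bv$ is weakly continuous in $\h$ and lies in $L^2(0,T;\ve)$. The path of $\bn$ is weakly continuous in $H^1$, and $\tau\in L^2(\MO_T)$. We have $|\bn|\le1$, with $|\bn|=1$ if $\eps=0$.
\item For a.e.\ $t$ and all $\xi\in H^1\cap L^\infty$,
\begin{equation}\label{w-tau}
\lb\tau,\xi\rb=-\lb\nabla\bn,\nabla\xi\rb+\int_\MO\lambda_\eps(\bn)\,\bn\cdot\xi\,dx .
\end{equation}
\item For all $t\in[0,T]$ and $\varphi\in\mathcal V$,
\begin{gather}
\lb\bv(t)-\bv_0,\varphi\rb+\int_0^t\big[\lb\nabla\bv,\nabla\varphi\rb+\lb\bv\cdot\nabla\bv,\varphi\rb+\lb\tau,\varphi\cdot\nabla\bn\rb\big]ds=\int_0^t\lb\varphi,S(\bv)dW_1\rb,\label{w-v}\\
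\bn(t)=\bn_0+\int_0^t\big[\tau-\bv\cdot\nabla\bn+\tfrac12G^2\bn\big]ds+\int_0^tG\bn\,dW_2\quad\text{in }L^{3/2}.\label{w-n}
\end{gather}
\item The energy $\mathcal E=\frac12\|\bv\|^2+\|e_\eps(\bn)\|_1$ satisfies, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^t(\|\nabla\bv\|^2+\|\tau\|^2)\,ds\le X(t),
\end{equation}
where
\[
X(t)=\mathcal E(0)+\int_0^t\big[\tfrac12\|S(\bv)\|_{\mathcal T_2}^2+Q_2(\bn)\big]ds+\int_0^t\lb\bv,S(\bv)dW_1\rb+\int_0^tQ_1(\bn)\,dW_2 .
\]
\end{enumerate}
\end{Def}

For $\eps>0$, condition \eqref{w-tau} says that $\bn(t)\in H^2$, that $\partial_\nu\bn=0$, and that \eqref{taue} holds. By \eqref{stress}, the equations are then those of \cite{BHR}. Note also that \eqref{w-v} extends to $\varphi\in D(\rA)$, because $\mathcal V$ is dense in the solenoidal fields of $W_0^{1,6}\subset L^\infty$.

\begin{assum}\label{ass}
The map $S:\h\to\mathcal T_2(\mathrm K_1,\h)$ is Lipschitz, $h\in W^{1,3}\cap L^\infty$, $\bv_0\in\h$, and $\bn_0\in H^1(\MO;\R^3)$ satisfies $|\bn_0|=1$ a.e.
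\end{assum}

\begin{thm}\label{main}
Under Assumption \ref{ass}, problem \eqref{eq-v}--\eqref{eq-bc} has a weak martingale solution for every $\eps\in[0,1]$, including $\eps=0$.

Moreover, take any sequence of solutions with positive parameters $\eps_k\to0$. A subsequence can be realised on one probability space, together with a solution $(\bv,\bn,\tau)$ with parameter $0$, so that almost surely
\begin{gather*}
\bv_k\to\bv\ \text{ in }L^2(0,T;\h),\qquad \tau_k\rightharpoonup\tau\ \text{ in }L^2(\MO_T),\\
\bn_k\to\bn\ \text{ in }C([0,T];L^2)\cap L^p(0,T;W^{1,p})\quad(1\le p<2),
\end{gather*}
and, for all $\varphi\in\mathcal V$ and $t\in[0,T]$,
\begin{equation}\label{force}
\int_0^t\lb\tau_k,\varphi\cdot\nabla\bn_k\rb\,ds\longrightarrow\int_0^t\lb\tau,\varphi\cdot\nabla\bn\rb\,ds\quad\text{in probability.}
\end{equation}
\end{thm}
\begin{proof}
See Subsections \ref{s-apriori}--\ref{s-limit}.
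\end{proof}

\begin{Rem}
The theorem allows $|\nabla\bn_k|^2$ to concentrate. In the deterministic case, \eqref{stress} and \eqref{force} show that the defect of $\nabla\bn_k\odot\nabla\bn_k$ contributes only to the pressure in every cylinder where $\bn\in L^2_tH^2_x$. In such a region the threads discussed in \cite[Remark 1.4]{LW} cannot drive the fluid.
\end{Rem}

\begin{thm}\label{uniq}
Let Assumption \ref{ass} hold, and let $(\bv,\bn)$ be a solution with $\eps=0$. Let $(\bar\bv,\bar\bn)$ satisfy Definition \ref{def} with $\eps=0$ up to a stopping time $\sigma\le T$, with the same stochastic basis, noise and initial data. Suppose that, almost surely,
\[
\bar\bv\in L^2(0,\sigma;H^2),\qquad\bar\bn\in L^\infty(0,\sigma;H^3)\cap L^2(0,\sigma;H^4).
\]
Then $(\bv,\bn)=(\bar\bv,\bar\bn)$ on $[0,\sigma]$ almost surely.
\end{thm}
\begin{proof}
See Subsection \ref{s-uniq}.
\end{proof}

\subsection{Penalised solutions and uniform a priori estimates}\label{s-apriori}

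The next result is \cite[Theorem 3.2]{BHR}, supplemented by the bound $|\bn|\le1$ and by \eqref{energy}.

\begin{prop}\label{pen}
For every $\eps\in(0,1]$ there is a solution in the sense of Definition \ref{def}.
\end{prop}
\begin{proof}
Let $f(\bn)=\eps^{-2}(|\bn|^2-1)\bn$. As in \cite[Section 3.1]{BHR}, project the It\^o form of the equations onto the first $m$ eigenfunctions of $\rA$ and of the Neumann Laplacian. The second projection commutes with $\Delta$ and does not increase $\|\nabla\cdot\|$. Hence the coupling terms cancel in It\^o's formula, and the Galerkin solutions satisfy
\begin{equation}\label{gal}
\tfrac12\|\bv(t)\|^2+\tfrac12\|\nabla\bn(t)\|^2+\int_0^t\big[\|\nabla\bv\|^2+\|\Delta\bn\|^2-\lb f(\bn),\Delta\bn\rb\big]ds\le X(t),
\end{equation}
with $X(0)=\frac12\|\bv_0\|^2+\frac12\|\nabla\bn_0\|^2$. They also satisfy $\lb f(\bn),\Delta\bn\rb\le\eps^{-2}\|\nabla\bn\|^2$ and $\frac d{dt}\|\bn\|^2\le2\eps^{-2}\|\bn\|^2$. Thus all their moments in $L^\infty(0,T;\h\times H^1)\cap L^2(0,T;\ve\times H^2)$ are bounded uniformly in $m$.

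The compactness argument of \cite[Sections 3.2--3.3]{BHR} gives a solution of \eqref{w-v}, \eqref{w-n} and \eqref{taue} in this class. It is a strong limit in $L^2(0,T;\h\times H^1)$ of copies of the Galerkin solutions. Since $f:H^1\to L^2$ is Lipschitz on bounded sets, \eqref{gal} passes to the limit by lower semicontinuity.

For the limit we have $\tau-\bv\cdot\nabla\bn\in L^{4/3}(0,T;L^2)$. By the stochastic Fubini theorem, $\bn(\cdot,x)$ is an It\^o process for a.e.\ $x$. Since $\bn\cdot G\bn=0$ and $\bn\cdot G^2\bn=-|G\bn|^2$, the function $u=1-|\bn|^2$ solves, pathwise,
\[
\partial_tu+\bv\cdot\nabla u=-2\bn\cdot\tau=\Delta u+2|\nabla\bn|^2-2\eps^{-2}|\bn|^2u,\qquad\partial_\nu u=0,\quad u(0)=0 .
\]
Here $u\in L^\infty(0,T;L^3)$, $\partial_tu\in L^1(0,T;L^{3/2})$, and $u(t)\in H^2$ for a.e.\ $t$. Testing with $\min(u,0)$ gives $u\ge0$. Testing with $u/(2\eps^2)$ gives
\[
\frac{\|u(t)\|^2}{4\eps^2}=\int_0^t\lb f(\bn),\Delta\bn-f(\bn)\rb\,ds .
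\]
Adding this to \eqref{gal} yields \eqref{energy}.
\end{proof}

For any solution put
\begin{gather*}
D(t)=\|e_\eps(\bn(t))\|_1+\|\tau(t)\|^2+\|\nabla\bv(t)\|^2,\qquad Y(t)=\int_0^tG\bn\,dW_2,\\
Z=1+\sup_{t\le T}\mathcal E(t)+\int_0^TD\,dt+\|Y\|_{C^{1/3}([0,T];L^{12})} .
\end{gather*}
We set $D(t)=\infty$ on the null set of times where \eqref{w-tau} fails.

\begin{prop}\label{moments}
We have $\E Z^2\le C$, with $C$ independent of $\eps$ and of the solution.
\end{prop}
\begin{proof}
By \eqref{Q} and \eqref{energy}, the drift and diffusion coefficients of the nonnegative process $X$ are bounded by $C(1+\mathcal E)\le C(1+X)$. Also, $X(0)$ does not depend on $\eps$. Localisation and the Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_tX^p\le C_p$ for all $p\ge2$.

Since $|G\bn|\le\|h\|_\infty$, the Burkholder--Davis--Gundy inequality at each $x$ gives $\E\|Y(t)-Y(s)\|_{12}^{12}\le C|t-s|^6$. Kolmogorov's criterion applies because $1/3<5/12$.
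\end{proof}

\subsection{Tightness and compactness results}\label{s-tight}

Consider solutions $(\bv_k,\bn_k,\tau_k)$ with positive parameters $\eps_k\to0$, driven by $W^k=(W_1^k,W_2^k)$. The drift of $\bv_k$ is bounded in $L^2(0,T;D(\rA)^*)$ by $CZ_k$, and so is the drift of $\bn_k$ in $L^2(0,T;L^{3/2})$. By the moment bounds above, $(\bv_k,\bn_k)$ is bounded in probability in $C^{1/3}([0,T];D(\rA)^*\times L^{3/2})$.

The Arzel\`a--Ascoli theorem and the compactness criterion of \cite{Si} now show that the laws of $(\bv_k,\bn_k,\tau_k,W^k,Z_k)$ are tight on
\[
\big(L^2(0,T;\h)\cap C([0,T];D(\rA)^*)\big)\times C([0,T];L^2)\times L^2_{\rm weak}(\MO_T)\times C([0,T];\mathrm K_2\times\R)\times\R .
\]
By Jakubowski's version of the Skorokhod theorem \cite{J}, we may pass to a subsequence and to copies which converge almost surely in this space. Denote the first four components of the limit by $(\bv,\bn,\tau,W)$. As in \cite[Section 3.3]{BHR}, each copy is a solution for its own augmented filtration, and $W$ is a Wiener process for the augmented filtration of the limit.

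Since $Z_k$ converges, the events
\[
\Omega_R=\{\sup_kZ_k\le R\}
\]
satisfy $\mathbb P(\Omega_R)\to1$ as $R\to\infty$. Therefore, almost surely, $\bv_k\rightharpoonup\bv$ in $L^2(0,T;\ve)$, and $(\bv_k,\bn_k)(t)\rightharpoonup(\bv,\bn)(t)$ in $\h\times H^1$ for every $t$. Also $|\bn|=1$, and the limit has property (1) of Definition \ref{def}.

\begin{lem}\label{ae}
Almost surely, $\nabla\bn_k\to\nabla\bn$ in $L^p(\MO_T)$ for $1\le p<2$.
\end{lem}
\begin{proof}
We use the truncation method of \cite{BM}. Fix a point of $\Omega_R$. By Lemma \ref{modulus}, $\Delta\bn_k$ is bounded in $L^1(\MO_T)$. Let $g$ be a component of $\bn_k-\bn_l$. Testing $\Delta g$ with $\max(-\alpha,\min(g,\alpha))$ gives $\iint_{\{|g|<\alpha\}}|\nabla g|^2\le C\alpha$. Hence
\[
\|\nabla g\|_{L^1(\MO_T)}\le C\alpha^{1/2}+C\,|\{|g|\ge\alpha\}|^{1/2}.
\]
The last term tends to $0$ as $k,l\to\infty$. So $(\nabla\bn_k)$ is a Cauchy sequence in $L^1(\MO_T)$, and it is bounded in $L^2(\MO_T)$.
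\end{proof}

\subsection{Test fields which avoid the concentration set}

The following proposition is the main step of the proof.

\begin{prop}\label{key}
Let $\varphi\in\mathcal V$ with $|\varphi|\le1$, and let $R\ge1$ and $\gamma\in(0,1)$. There are $K,\eps_0>0$ with the following property. For every solution with $0<\eps\le\eps_0$ there is an adapted process $\bw$, with paths in $C^1([0,T];D(\rA))$ and $\bw(0)=0$, such that almost surely
\begin{equation}\label{small}
|\varphi-\bw|\le2,\qquad\sup_{t\le T}\big(\|\nabla\bw(t)\|+\|\partial_t\bw(t)\|_{6/5}\big)\le\gamma,
\end{equation}
and, on the event $\{Z\le R\}$,
\begin{equation}\label{avoid}
\int_0^T\!\!\int_\MO|\varphi-\bw|^2\,(|\nabla\bn|-K)_+^2\,dx\,dt\le\gamma^2 .
\end{equation}
\end{prop}
\begin{proof}
Choose $\delta\in(0,1]$ with $\operatorname{supp}\varphi\subset\MO^{4\delta}$. We use the scales $r_m=e^{-m^4}$ and $t_m=r_m^{8/5}$ of Section \ref{sec4}. All the parameters chosen below are deterministic and, except for $m_1$, independent of $\eps$.

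\emph{Step 1: regular times.} Call $t\in[1/\Lambda,T]$ regular if $D(t)\le\Lambda$ and
\begin{equation}\label{reg}
\int_s^tD\,ds'\le\frac\Lambda4\,(t-s)\quad\text{for all }s\in[0,t].
\end{equation}
On $\{Z\le R\}$, the weak maximal inequality shows that the other times in $[0,T]$ have measure at most $CR/\Lambda$. If $|\varphi-\bw|\le2$, they contribute at most $CR^2/\Lambda$ to \eqref{avoid}. Fix $\Lambda\ge1$ so that this is at most $\gamma^2/3$.

\emph{Step 2: definition of $\bw$.} Let $\eta$ be given by Lemma \ref{neck} for $\beta=\gamma^2/(12T)$, and put $a=c_0\eta^6/8$. Define
\[
\mu(s)=\mathbf 1_{\{D(s)\le\Lambda\}}\,\mathbf 1_{\MO^{2\delta}}\,e_\eps(\bn(s))\quad\text{for }s\in[0,T],
\]
and $\mu(s)=0$ otherwise. A ball of radius $r$ which meets $\MO^{2\delta}$ lies in a ball of radius $2r$ centred in $\MO^{2\delta}$. So Lemma \ref{mono}(a) gives the growth condition \eqref{growth}, with a constant $A_0=A_0(\Lambda,\delta)$.

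Let $\kappa$ and $C_*$ be the constants of Lemma \ref{corr}. Choose an integer $N$, and then $m_0$, such that
\begin{equation}\label{choice}
2RT\,\big(e^{-\kappa aN}+C_*m_0^{-2}\big)^2\le\gamma^2/3,\qquad C_*m_0^{-1/2}\le\gamma .
\end{equation}
We take $m_0$ so large that Lemma \ref{corr} applies, that \eqref{stable} below holds, and that
\begin{equation}\label{choice2}
2r_{m_0}\le\delta,\qquad t_{m_0}\le1/\Lambda,\qquad8\Lambda r_{m_0}\le c_0\eta^6,\qquad t_m\le r_{m+N+1}^{31/20}\quad(m\ge m_0).
\end{equation}
The last condition can be met because $8/5>31/20$.

Put $\eps_0=r_*=r_{m_0+N}$, and take $K$ from Lemma \ref{neck}. For $\eps\le\eps_0$ choose $m_1>m_0$ with $r_{m_1}\le\eta^2\eps$, and let $\bw$ be given by Lemma \ref{corr}. It is adapted, smooth, solenoidal and supported in $\MO^{3\delta}$, and it satisfies \eqref{small}.

\emph{Step 3: concentrations persist.} From now on let $Z\le R$, and let $t$ be regular. Convolve \eqref{w-n} with $\rho_r$, writing $\bv\cdot\nabla\bn=\sum_i\partial_i(v_i\bn)$. We have
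\[
\|\rho_r\|+\|\nabla\rho_r\|_{6/5}\le Cr^{-3/2},\qquad\|\rho_r\|_{12/11}\le Cr^{-1/4},\qquad\|\bv\|_6\le C\|\nabla\bv\| .
\]
Together with $|\bn|\le1$ and \eqref{reg}, this gives, for $x\in\MO^{3\delta}$, $r\le\delta$ and $0\le s\le t$,
\[
|\bn^r(t,x)-\bn^r(s,x)|\le C\Lambda^{1/2}r^{-3/2}(t-s)+CRr^{-1/4}(t-s)^{1/3}.
\]
Write $q_s$ and $\theta_s$ for the quantities of Section \ref{sec2} at time $s$. If $r\le r_{m_0}$ and $t-s\le r^{31/20}$, we obtain
\begin{equation}\label{stable}
|q_t(x,r)-q_s(x,r)|\le C(\Lambda+R)\,r_{m_0}^{1/20}\le\eta/2 .
\end{equation}

\emph{Step 4: $\varphi-\bw$ is small at concentrations.} Let $x\in\MO^{3\delta}\setminus\mathcal G(\bn(t))$. Then $q_t(x,r)>\eta$ for some $r\in[\eta^2\eps,r_*]$. Define $\ell$ by $r_{\ell+1}<r\le r_\ell$, so that $m_0+N\le\ell\le m_1$. Let $m$ be one of the $N$ indices $\ell-N,\dots,\ell-1$. Then $r\le r_{m+1}$, and $t_m\le r^{31/20}$ by \eqref{choice2}.

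Suppose that $s\in[t-t_m,t]$ and $D(s)\le\Lambda$. By \eqref{stable} and Lemma \ref{mono}(b), $\theta_s(x,r)\ge c_0\eta^6$. Lemma \ref{mono}(a) and \eqref{choice2} then give
\[
\theta_s(x,r')\ge c_0\eta^6/4=2a\qquad\text{for all }r'\in[r_{m+1},r_m].
\]
By \eqref{reg}, the times $s\in[t-t_m,t]$ with $D(s)>\Lambda$ have measure at most $t_m/4$. They therefore carry at most half of the weight in the average \eqref{mum}. Thus \eqref{lower} holds for these $N$ indices, and
\[
|\varphi(x)-\bw(t,x)|\le e^{-\kappa aN}+C_*m_0^{-2}.
\]
By \eqref{choice}, such points $(t,x)$ contribute at most $\gamma^2/3$ to \eqref{avoid}. By Lemma \ref{neck}, the points with $t$ regular and $x\in\mathcal G(\bn(t))$ contribute at most $4T\beta=\gamma^2/3$. With Step 1 this proves \eqref{avoid}.
\end{proof}

\subsection{Passage to the limit and end of the proof of Theorem \ref{main}}\label{s-limit}

We work on the probability space of Subsection \ref{s-tight}.

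\begin{prop}\label{p-force}
The convergence \eqref{force} holds.
\end{prop}
\begin{proof}
We may assume that $|\varphi|\le1$. Fix $R$ and $\gamma$, and for large $k$ let $\bw_k$ be given by Proposition \ref{key}. The difference of the two sides of \eqref{force} is $I_1+I_2-I_3+I_4$, where
\begin{align*}
I_1&=\int_0^t\lb\tau_k-\tau,\varphi\cdot\nabla\bn\rb\,ds,&
I_2&=\int_0^t\lb\tau_k,(\varphi-\bw_k)\cdot\nabla(\bn_k-\bn)\rb\,ds,\\
I_3&=\int_0^t\lb\tau_k,\bw_k\cdot\nabla\bn\rb\,ds,&
I_4&=\int_0^t\lb\tau_k,\bw_k\cdot\nabla\bn_k\rb\,ds .
\end{align*}
By weak convergence, $I_1\to0$ almost surely. Next,
\[
|\nabla\bn_k-\nabla\bn|\le(|\nabla\bn_k|-K)_++\min\big(|\nabla\bn_k-\nabla\bn|,\,K+|\nabla\bn|\big).
\]
The last term tends to $0$ in $L^2(\MO_T)$, by Lemma \ref{ae} and dominated convergence. So \eqref{avoid} gives $\limsup_k|I_2|\le R^{1/2}\gamma$ on $\Omega_R$.

Since $|\bw_k|\le3$ and $\|\bw_k(s)\|\le C\gamma$, on $\Omega_R$ we also have
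\[
|I_3|\le R^{1/2}\Big(C\gamma^{1/2}+3\big\|\mathbf 1_{\{|\nabla\bn|>\gamma^{-1/2}\}}\nabla\bn\big\|_{L^2(\MO_T)}\Big).
\]
This bound is independent of $k$ and tends to $0$ with $\gamma$.

For $I_4$ we use the momentum equation. The process $\bv_k$ is a continuous semimartingale in $D(\rA)^*$, and $\bw_k$ is adapted and $C^1$ in $D(\rA)$. The product rule and \eqref{w-v} give
\[
\begin{split}
I_4={}&-\lb\bv_k(t),\bw_k(t)\rb+\int_0^t\big[\lb\bv_k,\partial_s\bw_k\rb-\lb\nabla\bv_k,\nabla\bw_k\rb-\lb\bv_k\cdot\nabla\bv_k,\bw_k\rb\big]ds\\
&+\int_0^t\lb\bw_k,S(\bv_k)dW_1^k\rb .
\end{split}
\]
By \eqref{small} and the embedding $\ve\subset L^6$, the first line is bounded in absolute value by $CR\gamma$ on $\Omega_R$. By \eqref{small} and Proposition \ref{moments}, the stochastic integral has second moment at most $C\gamma^2$.

We conclude by letting $k\to\infty$, then $\gamma\to0$, and finally $R\to\infty$.
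\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Proposition \ref{pen}, it remains to verify properties (2)--(4) of Definition \ref{def} for the limit.

Almost surely, $S(\bv_k)$, $S(\bv_k)^*\bv_k$ and $G\bn_k$ converge strongly in $L^2(0,T)$, with values in the respective Hilbert spaces. The same is true of $Q_1(\bn_k)$ and $Q_2(\bn_k)$. Indeed, in \eqref{Q} the weakly convergent factor $\partial_i\bn_k(t)$ is paired with a strongly convergent one, and the bounds are uniform in $t$.

Convergence in probability of the Wiener processes, and of the integrands in $L^2(0,T;\mathcal T_2)$, implies convergence in probability of the stochastic integrals in $L^2(0,T)$ \cite[Lemma 2.1]{DGT}. The transport terms converge because $\bv_k$ converges strongly in $L^2(\MO_T)$. With Proposition \ref{p-force} and lower semicontinuity we obtain \eqref{w-v}, \eqref{w-n} and \eqref{energy} for a.e.\ $t$. They extend to all $t$ by weak continuity of the paths.

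To identify $\tau$, note that $\bn_k\times\tau_k=\sum_i\partial_i(\bn_k\times\partial_i\bn_k)$ and $\partial_\nu\bn_k=0$. In the limit we get, for a.e.\ $t$,
\begin{equation}\label{wedge}
\lb\bn\times\tau,\psi\rb=-\sum_i\lb\bn\times\partial_i\bn,\partial_i\psi\rb,\qquad\psi\in H^1 .
\end{equation}
It\^o's formula for $|\bn(\cdot,x)|^2=1$, applied in \eqref{w-n} for a.e.\ $x$, gives $\bn\cdot\tau=0$. Take $\psi=\bn\times\xi$ in \eqref{wedge}, with $\xi\in H^1\cap L^\infty$. Since
\[
(\bn\times\tau)\cdot(\bn\times\xi)=\tau\cdot\xi,\qquad
(\bn\times\partial_i\bn)\cdot\partial_i(\bn\times\xi)=\partial_i\bn\cdot\partial_i\xi-|\partial_i\bn|^2\,\bn\cdot\xi,
\]
we obtain \eqref{w-tau} with $\eps=0$.
\end{proof}

\subsection{Proof of the weak--strong uniqueness}\label{s-uniq}

\begin{proof}[Proof of Theorem \ref{uniq}]
We use a relative energy, as is done without noise in \cite{LaR}. All processes are stopped at $\sigma$. Put
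\[
\bz=\bv-\bar\bv,\qquad\by=\bn-\bar\bn,\qquad\xi=\tau-\bv\cdot\nabla\bn,\qquad\bar\xi=\bar\tau-\bar\bv\cdot\nabla\bar\bn .
\]
Then $\bn\cdot\xi=\bar\bn\cdot\bar\xi=0$. The assumed regularity gives $\partial_\nu\bar\bn=0$ and $\bar\tau,\bar\xi\in L^2(0,\sigma;H^2)$, and the drift of $\bar\bv$ lies in $L^1(0,\sigma;\h)$.

It\^o's product rule holds for $\lb\bv,\bar\bv\rb$ and $\lb\nabla\bn,\nabla\bar\bn\rb$. To see this, apply it to the spectral projections and pass to the limit, using $\bar\bv\in L^2(0,\sigma;D(\rA))$ and $\Delta\bar\bn\in L^2(0,\sigma;H^1)$. The noise contributes the polarisations of the noise terms in $X$. The remaining drift of $\lb\bv,\bar\bv\rb$ is
\[
-2\lb\nabla\bv,\nabla\bar\bv\rb-\lb\bz\cdot\nabla\bz,\bar\bv\rb-\lb\tau,\bar\bv\cdot\nabla\bn\rb-\lb\bar\tau,\bv\cdot\nabla\bar\bn\rb .
\]
By \eqref{w-tau}, the remaining drift of $\lb\nabla\bn,\nabla\bar\bn\rb$ is
\[
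-\lb\xi,\Delta\bar\bn\rb+\lb\nabla\bn,\nabla\bar\xi\rb
=-\lb\xi,\bar\tau\rb-\lb\tau,\bar\xi\rb-\int_\MO|\nabla\bar\bn|^2\by\cdot\xi\,dx+\int_\MO|\nabla\bn|^2\by\cdot\bar\xi\,dx .
\]
Also $\frac12d\|\by\|^2=\lb\by,\xi-\bar\xi\rb dt$, by It\^o's formula at a.e.\ $x$.

Let $H=\frac12(\|\bz\|^2+\|\by\|^2+\|\nabla\by\|^2)$. Combining these formulae with the two energy inequalities, we find a continuous local martingale $M$, with $M(0)=0$, such that
\[
H(t)+\int_0^t\big(\|\nabla\bz\|^2+\|\tau-\bar\tau\|^2\big)ds\le\int_0^tI\,ds+M(t),
\]
where
\[
\begin{split}
I={}&\lb\bz\cdot\nabla\bz,\bar\bv\rb+\lb\tau-\bar\tau,\bar\bv\cdot\nabla\by\rb-\lb\bar\tau,\bz\cdot\nabla\by\rb+\tfrac12\|S(\bv)-S(\bar\bv)\|_{\mathcal T_2}^2+Q_2(\by)\\
&+\int_\MO(1+|\nabla\bar\bn|^2)\,\by\cdot(\xi-\bar\xi)\,dx-\int_\MO\big(|\nabla\by|^2+2\nabla\bar\bn:\nabla\by\big)\,\by\cdot\bar\xi\,dx .
\end{split}
\]
Now $|\by|\le2$ and $\xi-\bar\xi=\tau-\bar\tau-\bz\cdot\nabla\bar\bn-\bz\cdot\nabla\by-\bar\bv\cdot\nabla\by$. Young's inequality therefore gives
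\[
I\le\|\nabla\bz\|^2+\|\tau-\bar\tau\|^2+gH,\qquad
g=C\big(1+\|\bar\bv\|_\infty^2+\|\nabla\bar\bn\|_\infty^4+\|\bar\tau\|_\infty^2\big)\in L^1(0,\sigma).
\]
Thus $0\le H\le\tilde H:=\int_0^\cdot gH\,ds+M$. We use the exponential weight of Schmalfu\ss, as in \cite[Section 3.4]{BHR}. The process $\exp(-\int_0^tg\,ds)\tilde H(t)$ is a nonnegative local supermartingale which starts at $0$. Hence it vanishes, and so does $H$.
\end{proof}

\section{A general construction of solenoidal test fields}\label{sec4}

This section is deterministic. For $m\ge1$ put
\[
r_m=e^{-m^4},\qquad t_m=r_m^{8/5},\qquad L_m=\log(r_m/r_{m+1})\ge4m^3 .
\]
Let $\mu:\R\to L^1(\R^3)$ be measurable and nonnegative, with $\mu(s)=0$ for $s<0$. Assume that
\begin{equation}\label{growth}
\int_{B_r(x)}\mu(s)\,dy\le A_0\min(r,1)\qquad\text{for all }s\in\R,\ x\in\R^3,\ r>0 .
\end{equation}
Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le2$ and $\int\chi=1$, and define the backward averages
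\begin{equation}\label{mum}
\mu_m(t)=\frac1{t_m}\int\chi\Big(\frac{t-s}{t_m}\Big)\mu(s)\,ds .
\end{equation}

\begin{lem}\label{corr}
There are $\kappa,C_*>0$, depending only on $A_0$, with the following property. Let $\varphi\in C_c^\infty(\R^3;\R^3)$ be solenoidal with $|\varphi|\le1$. Let $m_0$ be large enough, in terms of $A_0$ and $\|\nabla\varphi\|_\infty$, and let $m_1>m_0$. Then there is a smooth solenoidal field $\bw$ on $[0,\infty)\times\R^3$ such that:
\begin{enumerate}[(a)]
\item $\bw(0)=0$, and $\bw(t)$ is a measurable function of $\mu|_{[0,t]}$, supported within distance $2r_{m_0}$ of $\operatorname{supp}\varphi$;
\item $|\varphi-\bw|\le2$, and $\|\nabla\bw(t)\|+\|\partial_t\bw(t)\|_{6/5}\le C_*m_0^{-1/2}$ for all $t$;
\item if $(t,x)$ and $a>0$ are such that
\begin{equation}\label{lower}
\int_{B_r(x)}\mu_m(t)\,dy\ge ar\qquad\text{for all }r\in[r_{m+1},r_m]
\end{equation}
holds for $N$ indices $m\in[m_0,m_1-1]$, then $|\varphi(x)-\bw(t,x)|\le e^{-\kappa aN}+C_*m_0^{-2}$.
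\end{enumerate}
\end{lem}
\begin{proof}
Constants in this proof depend only on $A_0$.

\emph{Step 1: the kernels.} Let $\zeta\in C_c^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$. Put
\[
\Phi_m(z)=|z|\big(\zeta(z/r_m)-\zeta(z/r_{m+1})\big),\qquad\Gamma_m=(\Delta\Phi_m)\,\mathrm{Id}-\nabla^2\Phi_m .
\]
The matrix $\Gamma_m$ is smooth, even and symmetric, and its columns are solenoidal. It is supported in $\{r_{m+1}/2\le|z|\le r_m\}$, and $|\Gamma_m(z)|+|z||\nabla\Gamma_m(z)|\le C/|z|$. On the annulus $\Sigma_m=\{r_{m+1}\le|z|\le r_m/2\}$ it is a multiple of the Stokeslet, and in particular it is positive definite:
\begin{equation}\label{stokeslet}
\Gamma_m(z)=\frac1{|z|}\Big(\mathrm{Id}+\frac{z\otimes z}{|z|^2}\Big)\ge\frac{\mathrm{Id}}{|z|}.
\end{equation}

The density $\mu_m(t)$ satisfies \eqref{growth}. Hence each dyadic annulus about $x$ contributes at most $2A_0$ to $\int|x-y|^{-1}\mu_m(t,y)\,dy$. We can therefore fix $\kappa=\kappa(A_0)>0$ such that $\kappa L_m^{-1}\,|\Gamma_m|*\mu_m(t)\le1$ everywhere, for all $m$ and $t$. Define
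\[
U_m(t)\psi=\frac\kappa{L_m}\,\Gamma_m*(\psi\,\mu_m(t)).
\]
This is a smooth solenoidal field. We claim that, if $\|\psi\|_\infty\le1$,
\begin{equation}\label{U}
\|U_m\psi\|_\infty\le1,\quad\|\nabla U_m\psi\|_\infty\le\frac{C_1}{r_{m+1}},\quad\|U_m\psi\|_{6/5}\le Cr_m^{5/3},\quad\|\nabla U_m\psi\|\le\frac C{L_m^{1/2}} .
\end{equation}
The first two bounds follow from the bounds on the kernel. The third follows by interpolation with $\|U_m\psi\|_1\le C\|\Gamma_m\|_1\le Cr_m^2$. For the fourth, let $k_m=|\nabla\Gamma_m|*|\nabla\Gamma_m|$. This function is supported in $\overline B_{2r_m}$, and $k_m(z)\le C\min(|z|^{-1},r_{m+1}^{-1})$. So $k_m*\mu_m\le CL_m$, and
\[
\|\nabla U_m\psi\|^2\le\frac{\kappa^2}{L_m^2}\int(k_m*\mu_m)\,\mu_m\,dy\le\frac C{L_m}.
\]

\emph{Step 2: a pointwise contraction.} Put
\[
P_m(t,x)=\frac\kappa{L_m}\int_{x+\Sigma_m}\Gamma_m(x-y)\mu_m(t,y)\,dy,\qquad
a_m(t,x)=\frac\kappa{L_m}\int_{x+\Sigma_m}\frac{\mu_m(t,y)}{|x-y|}\,dy .
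\]
By \eqref{stokeslet} and the choice of $\kappa$, the symmetric matrix $P_m$ satisfies $0\le a_m\mathrm{Id}\le P_m\le\mathrm{Id}$.

Replacing $\psi(y)$ by $\psi(x)$ in $U_m\psi(x)$ causes an error of at most $CL_m^{-1}r_m\|\nabla\psi\|_\infty$. The two dyadic annuli of the support which lie outside $\Sigma_m$ contribute at most $CL_m^{-1}\|\psi\|_\infty$. Therefore
\begin{equation}\label{contr}
|\psi(x)-U_m\psi(x)|\le(1-a_m(t,x))\,|\psi(x)|+\frac C{L_m}\big(\|\psi\|_\infty+r_m\|\nabla\psi\|_\infty\big).
\end{equation}

\emph{Step 3: the iteration.} Define
\[
\varphi_{m_0}=\varphi,\qquad\varphi_{m+1}(t)=\varphi_m(t)-U_m(t)\varphi_m(t),\qquad\bw=\varphi-\varphi_{m_1}=\sum_{m=m_0}^{m_1-1}U_m\varphi_m .
\]
Property (a) holds because $\mu_m(0)=0$, the averages look backward in time, and $\sum_{m\ge m_0}r_m\le2r_{m_0}$.

We show by induction that $\|\varphi_m\|_\infty\le2$ and $r_m\|\nabla\varphi_m\|_\infty\le4C_1$. Both bounds hold for $m=m_0$ if $m_0$ is large. Suppose that they hold up to the index $m$. The gradient bound for $m+1$ follows from \eqref{U} and $r_{m+1}\le r_m/2$. By \eqref{contr},
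\begin{equation}\label{rec}
|\varphi_{m+1}|\le(1-a_m)|\varphi_m|+C/L_m ,
\end{equation}
and the same holds for the smaller indices. Hence $|\varphi_{m+1}|\le1+C\sum_{l\ge m_0}L_l^{-1}\le1+Cm_0^{-2}\le2$ for large $m_0$. This closes the induction. From \eqref{U} we now get
\[
\|\nabla\bw(t)\|\le C\sum_{m\ge m_0}m^{-3/2}\le Cm_0^{-1/2}.
\]

The density $|\partial_t\mu_m|$ satisfies \eqref{growth} with $CA_0/t_m$ in place of $A_0$. So the operator $\partial_tU_m$ obeys the $L^\infty$ and $L^{6/5}$ bounds in \eqref{U} with an extra factor $C/t_m$. It follows that $\|\partial_t\varphi_{m+1}\|_\infty\le2\|\partial_t\varphi_m\|_\infty+C/t_m$. Since $\partial_t\varphi_{m_0}=0$ and $t_{m+1}\le t_m/3$, this gives $\|\partial_t\varphi_m\|_\infty\le C/t_m$. Consequently
\[
\|\partial_t\bw(t)\|_{6/5}\le C\sum_{m\ge m_0}\frac{r_m^{5/3}}{t_m}=C\sum_{m\ge m_0}r_m^{1/15}\le Cm_0^{-1/2},
\]
and (b) is proved.

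Finally, suppose that \eqref{lower} holds for an index $m$. Then $a\le A_0$. Let $V(r)=\int_{B_r(x)}\mu_m(t)\,dy$. Integration by parts gives
\[
a_m(t,x)=\frac\kappa{L_m}\int_{r_{m+1}}^{r_m/2}\frac{dV(r)}r\ge\frac\kappa{L_m}\big(a(L_m-\log2)-A_0\big)\ge\kappa a-\frac C{L_m}.
\]
For such an index, \eqref{rec} yields $|\varphi_{m+1}(t,x)|\le e^{-\kappa a}|\varphi_m(t,x)|+C/L_m$. For the other indices we use \eqref{rec} with $a_m\ge0$. Iterating from $m_0$ to $m_1$ proves (c).
\end{proof}

\appendix
\section{Proof of Lemma \ref{neck}}\label{app}

We keep the notation of Section \ref{sec2} and assume \eqref{good}. Put $\bj_i=\bn\times\partial_i\bn$ and $\bj=(\bj_1,\bj_2,\bj_3)$. Then
\begin{equation}\label{split}
|\nabla\bn|^2=|\bj|^2+\tfrac14|\nabla u|^2+u|\nabla\bn|^2 .
\end{equation}

\begin{lem}\label{W11}
We have $\|\nabla\bj\|_{L^1(\MO^{2\delta})}\le C$.
\end{lem}
\begin{proof}
We use two known facts. First, for $f,g\in H^1(\R^3)$ the Jacobian $\partial_lf\partial_ig-\partial_if\partial_lg$ lies in the Hardy space $\mathcal H^1(\R^3)$, with norm at most $C\|\nabla f\|\|\nabla g\|$ \cite{CLMS}. Second, $\nabla^2\Delta^{-1}$ is bounded from $\mathcal H^1$ to $L^1$, and on $L^2$ \cite[Chapter III]{St}. Here $\Delta^{-1}$ is the Newtonian potential.

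Extend $\bn$ to a map $\tilde\bn$ supported in a fixed ball, with $\|\tilde\bn\|_{H^1(\R^3)}\le C$. Then $\omega_{li}=2\,\partial_l\tilde\bn\times\partial_i\tilde\bn$ is bounded in $\mathcal H^1$. In $\MO$ we have
\[
\partial_l\bj_i-\partial_i\bj_l=\omega_{li},\qquad\sum_l\partial_l\bj_l=\bn\times\tau .
\]
The field
\[
\bj_i'=\sum_l\partial_l\Delta^{-1}\omega_{li}+\partial_i\Delta^{-1}(\mathbf 1_\MO\,\bn\times\tau)
\]
is therefore bounded in $W^{1,1}(\MO)$, and $\bj_i-\bj_i'$ is harmonic in $\MO$. This difference is bounded in $L^1(\MO)$, so its gradient is bounded on $\MO^{2\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neck}]
Let $\eta\in(0,1)$ and $\eps\le r_*\le\delta$, and write $\mathcal G=\mathcal G(\bn)$. The constants below do not depend on $\eta$, $r_*$ or $\eps$.

\emph{Step 1.} We claim that, with $\alpha=C\eta^{1/2}$,
\begin{equation}\label{besov}
u(x)\le C\eta,\qquad|\rho_r*\bj(x)|\le\alpha/r\qquad\text{for }x\in\mathcal G,\ 0<r\le r_* .
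\end{equation}
Let first $r\ge\eta^2\eps$. We have
\[
\rho_r*\bj_i(x)=\int\rho_r(x-y)\,(\bn(y)-\bn^r(x))\times\partial_i\bn(y)\,dy+\bn^r(x)\times\int\partial_i\rho_r(x-y)\,(\bn(y)-\bn^r(x))\,dy .
\]
Lemma \ref{mono}(a) gives $\rho_r*|\nabla\bn|^2(x)\le Cr^{-2}$, and the choice of $\rho$ gives $\int|\nabla\rho_r|^2/\rho_r\le Cr^{-2}$. By \eqref{var} and the Cauchy--Schwarz inequality, both terms are bounded by $Cq(x,r)^{1/2}/r\le C\eta^{1/2}/r$.

For smaller $r$ consider $\hat\bn(y)=\bn(x+\eps y)$. We have $|\hat\bn|\le1$ and $\|\Delta\hat\bn\|_{L^2(B_2)}\le C+\eps^{1/2}\|\tau\|\le C$. Interior regularity bounds $\hat\bn$ in $W^{1,6}(B_1)\subset C^{1/2}(\overline B_1)$. Hence, for $r\le\eta^2\eps$,
\[
r\,|\rho_r*\bj(x)|\le C(r/\eps)^{1/2}\le C\eta,\qquad u(x)\le\rho_{\eta^2\eps}*u(x)+C\eta\le C\eta .
\]
This proves \eqref{besov}. Together with Lemma \ref{modulus}, it gives
\begin{equation}\label{radial}
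\int_{\mathcal G}\big(|\nabla u|^2+u|\nabla\bn|^2\big)dx\le C\eta .
\end{equation}

\emph{Step 2.} We localise to $\mathcal G$ the argument of \cite{Le}. Let $J$ be one of the nine scalar components of $\bj$, and let $b\ge4$. For $s\ge s_0:=\alpha/r_*$ put
\[
r=\alpha/s,\qquad J_s=\operatorname{sign}(J)\min\big((|J|-s)_+,\,bs\big),\qquad F_s=|J|\,\mathbf 1_{\{|J|>bs\}} .
\]
Then $|J-J_s|\le s+F_s$. On $\mathcal G\cap\{|J|>5s\}$ we have $|J_s|\ge4s$, while \eqref{besov} gives $|\rho_r*J_s|\le2s+\rho_r*F_s$. On this set, therefore,
\[
2s\le|J_s-\rho_r*J_s|+\rho_r*F_s .
\]
Integrate in $x$, and use $\|J_s-\rho_r*J_s\|_{L^1(\MO^{3\delta})}\le r\|\nabla J_s\|_{L^1(\MO^{2\delta})}$. This gives
\[
2s\,\big|\mathcal G\cap\{|J|>5s\}\big|\le\frac\alpha s\int_{\MO^{2\delta}\cap\{s<|J|<(b+1)s\}}|\nabla J|\,dx+\int_{\{|J|>bs\}}|J|\,dx .
\]
Integration over $s\in(s_0,\infty)$ yields
\[
\frac1{25}\int_{\mathcal G}(J^2-25s_0^2)_+\,dx\le\alpha\log(b+1)\,\|\nabla J\|_{L^1(\MO^{2\delta})}+\frac{\|J\|^2}b .
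\]

Note that $(|J|-5s_0)_+^2\le(J^2-25s_0^2)_+$. Put $K=45s_0$ and sum over the nine components. By Lemma \ref{W11}, \eqref{split} and \eqref{radial},
\[
\int_{\mathcal G}(|\nabla\bn|-K)_+^2\,dx\le C\big(\eta+\eta^{1/2}\log(b+1)+b^{-1}\big).
\]
Choose first $b$ large and then $\eta$ small, so that the right-hand side is at most $\beta$. Neither choice depends on $r_*$, and $K$ does not depend on $\eps$ or $\bn$.
\end{proof}

\end{document}
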